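\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist[enumerate]{font=\normalfont}
\usepackage[hidelinks]{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFL}{\mathsf{ZF}+\mathsf{V=L}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ACfin}{\mathsf{AC}_{\mathrm{fin}}}
\newcommand{\Sel}{\mathsf{Sel}}
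\newcommand{\KWP}{\mathsf{KWP}}
\newcommand{\G}{\mathcal G}
\newcommand{\Grp}{\mathsf{Grp}}
\newcommand{\Grpr}{\Grp_{\mathrm r}}
\newcommand{\K}{\mathsf K}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title[Automorphism-group spectra]{The automorphism-group spectra of extensions of ZF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The spectrum of a theory is the class of full automorphism groups of its models. Assuming that $\ZF$ is $\Sigma_1$-sound, we classify the spectra of completions of $\ZF$ up to a closure operation of Burns and Hale, and compute the spectra of several weak forms of Choice. In abbreviated form, the main theorems are these.

\medskip
\noindent\textbf{Theorem A.} \emph{A Burns--Hale class of groups is the spectrum of a completion of $\ZF+\DC$ if and only if it contains the right-orderable groups and is closed under ultraproducts. The Burns--Hale closure of the spectrum of any first-order theory with an infinite model is such a class.}

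\medskip
\noindent\textbf{Theorem B.} \emph{For every nonempty class of finite groups closed under subgroups, the groups whose finite subgroups all belong to that class form the spectrum of a completion of $\ZF$.}

\medskip
\noindent\textbf{Theorem C.} \emph{Over $\ZF$, the spectra of Dependent Choice, choice for pairs, choice for finite sets, and the Ordering Principle are, respectively, all groups, the groups without involutions, the torsion-free groups, and the right-orderable groups.}
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Which restrictions can a set theory place on the symmetries of its models? Following Enayat \cite{Enayat}, let $\G(T)$, the \emph{spectrum} of a theory $T$, be the class of groups isomorphic to $\Aut(\mathcal M)$ for some $\mathcal M\models T$. Let $\Grp$ denote the class of all groups and $\Grpr$ the class of right-orderable groups, that is, the groups that act faithfully on a linear order. For arithmetic and for set theory with Choice, the spectrum is known.

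\begin{theorem}[{Schmerl \cite{Schmerl} for $\PA$; Enayat \cite{Enayat} for set theory}]\label{known}
We have
\[
\G(\PA)=\G(\ZFC)=\Grpr\subsetneq\G(\ZF).
\]
Moreover, $\G(T)=\Grpr$ for every completion $T$ of $\ZF+\mathsf{V=OD}$.
\end{theorem}

The upper bound for $\ZFC$ comes from Friedman's observation that an automorphism of a model of $\ZFC$ is trivial if it fixes all ordinals \cite[p.~326]{Cohen}. The strict inclusion comes from Cohen's model of $\ZF$ with an involution \cite{Cohen}. Morris \cite{Morris} embedded each countable group in the automorphism group of a model of $\ZF$, and further constructions were given in \cite{An1,HM}. These results produce subgroups of automorphism groups, and do not identify any spectrum other than $\Grpr$. Enayat asks whether $\G(\ZF)=\Grp$ \cite[Question~1]{Enayat}.

We address the general problem of which classes of groups are spectra of completions of $\ZF$. Our standing assumption is that $\ZF$ is \emph{$\Sigma_1$-sound}, that is, it proves no false $\Sigma_1$ sentence of arithmetic. This is stronger than the consistency of $\ZF$, and follows from the existence of an $\omega$-model. It is needed only in Lemma~\ref{internal-group}.

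The \emph{Burns--Hale closure} $\overline\K$ of a class $\K$ of groups consists of the groups $G$ such that every nontrivial finitely generated subgroup of $G$ has a nontrivial homomorphism into a member of $\K$. We call $\K$ a \emph{Burns--Hale class} if $\overline\K=\K$. The name refers to the following theorem.

\begin{theorem}[{Burns--Hale \cite{BH}}]\label{burns-hale}
$\overline{\Grpr}=\Grpr$.
\end{theorem}

Our first result classifies spectra up to this closure. It shows that, in this sense, completions of $\ZF$ reproduce the spectra of all first-order theories with infinite models. Here $\DC$ is Dependent Choice.

\begin{theoremA}
The following conditions on a class $\K$ of groups are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\K$ is a Burns--Hale class that includes $\Grpr$ and is closed under ultraproducts.
\item $\K=\overline{\G(T)}$ for some first-order theory $T$ with an infinite model.
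\item $\K=\G(T)=\overline{\G(T)}$ for some completion $T$ of $\ZF+\DC$.
\end{enumerate}
\end{theoremA}

The case $\K=\Grp$ answers Enayat's question under our standing assumption, with one complete theory serving for all groups. The torsion-free groups, the unique product groups and the diffuse groups also satisfy (1); for the Burns--Hale property of the last two classes see \cite{Clay}. Each of them is therefore exactly the spectrum of a completion of $\ZF$.

The closure cannot be omitted from the classification. Indeed, the finite groups that act faithfully on models of a completion of $\ZF$ obey no law beyond closure under subgroups.

\begin{theoremB}
Let $\mathsf F$ be a nonempty class of finite groups closed under subgroups. There is a completion $T$ of $\ZF$ such that
\[
\G(T)=\{G:\text{every finite subgroup of $G$ belongs to }\mathsf F\}.
\]
\end{theoremB}

For example, some completion has models with automorphism groups $\mathbb Z/2$ and $\mathbb Z/3$, but no model with an automorphism of order six. Its spectrum is not a Burns--Hale class.

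The same constructions determine the spectra of familiar fragments of Choice. Let $\ACfin$ be choice for families of nonempty finite sets, $\mathsf{OP}$ the assertion that every set can be linearly ordered, and $\mathsf{BPI}$ the Boolean prime ideal theorem. For a prime $p$, let $\Sel_p$ assert that for every family of $p$-element sets there is a function selecting a nonempty proper subset of each member. Thus $\Sel_2$ and $\Sel_3$ are equivalent to choice for pairs and for triples, respectively.

\begin{theoremC}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item $\G(\ZF+\DC)=\Grp$.
\item For every set $\pi$ of primes, $\G(\ZF+\{\Sel_p:p\in\pi\})$ is the class of groups with no element whose order belongs to $\pi$.
\item $\G(\ZF+\ACfin)$ is the class of torsion-free groups.
\item $\G(\ZF+\mathsf{OP})=\G(\ZF+\mathsf{BPI})=\Grpr$.
\end{enumerate}
\end{theoremC}

We also find the exact amount of Choice behind Friedman's observation. For $n<\omega$, Monro's Kinna--Wagner principle $\KWP_n$ \cite{Monro} says that every set injects into $\mathcal P^n(\alpha)$ for some ordinal $\alpha$.

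\begin{theoremD}
An extension $T$ of $\ZF$ proves $\KWP_n$ for some $n<\omega$ if and only if no model of $T$ has a nontrivial automorphism fixing all ordinals.
\end{theoremD}

Theorems A, B and C rest on two constructions. The first produces the theory. Starting from a countable group $\Gamma$, we build a model generated by a \emph{tower} $A_0,A_1,\ldots$, where $A_0$ consists of Cohen generic sets and $A_{i+1}$ of partial functions on $A_i$. The levels carry additional structure that limits the groups able to act on them. For Theorem A this is an ultrametric with a $\Gamma$-torsor at each branching. For Theorem B it is a system of forbidden patterns, which also makes each level definable from the preceding one. Towers of generic sets go back to Morris \cite{Morris} and Monro \cite{Monro}, and ours carry a tree structure like that of Hayut and Shani \cite{HS}. We obtain them from a Fra\"iss\'e limit by one Cohen extension.

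The second construction produces the models. Over a rigid nonstandard model in which $\Gamma$ contains a prescribed group $G$, we assemble a $G$-invariant external tower from internal pieces, and reconstruct a model of set theory around it. This step was suggested by the reconstruction theorem of \cite{Enayat}. Automorphisms outside $G$ are excluded by attaching ladders along stationary sets, a device familiar from Shelah's work on abelian groups; see \cite{EM}.

The remaining sections have the following contents.
\begin{itemize}
\item Section~\ref{sec:prelim} collects facts about classes of groups and rigid models.
\item Section~\ref{sec:ordinals} proves the upper bounds in Theorem C, and Theorem D.
\item Section~\ref{sec:towers} constructs the towers and the models they generate.
\item Section~\ref{sec:realization} realizes prescribed groups as full automorphism groups.
\item Section~\ref{sec:spectra} completes the proofs of Theorems A, B and C.
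\item Section~\ref{sec:questions} lists questions that remain open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
The metatheory is $\ZFC$. Extensions of $\ZF$ are in the language $\{\in\}$, completions are consistent, and classes of groups are closed under isomorphism. A class is \emph{universal} if it is closed under subgroups and ultraproducts or, equivalently, is axiomatized by universal sentences.

An automorphism $h$ of a model of $\ZF$ \emph{fixes} an element $X$ if $hX=X$. It fixes $X$ \emph{pointwise} if it fixes every member of $X$. If $\Gamma$ is a group in the sense of $\mathcal M$, then $\Gamma^{\mathcal M}$ is the actual group formed by its members. A model of $\ZFL$ is \emph{$\omega$-generated} if each of its elements is definable from one of its natural numbers. In any model of $\ZFL$, the elements so definable form an $\omega$-generated elementary submodel.

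\subsection{Classes of groups}

\begin{lemma}\label{closure}
Let $\K$ be a class of groups.
\begin{enumerate}[label=(\alph*)]
\item $\overline\K$ is a Burns--Hale class that includes $\K$ and is closed under subgroups and finite direct products.
\item If every ultraproduct of members of $\K$ embeds in a member of $\K$, then $\overline\K$ is closed under ultraproducts.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The image of a nontrivial homomorphism from a finitely generated group is nontrivial and finitely generated, so the closure operation is idempotent. A nontrivial subgroup of a product projects nontrivially to some factor. The other assertions are immediate.

(b) Suppose $g_1,\ldots,g_n$ generate a nontrivial subgroup of an ultraproduct of groups $G_i\in\overline\K$. For almost all $i$ there is a nontrivial homomorphism from $\langle g_1(i),\ldots,g_n(i)\rangle$ into a member of $\K$. The ultraproduct of these homomorphisms is nontrivial on one of $g_1,\ldots,g_n$.
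\end{proof}

The next lemma represents a whole class of groups by one group inside a model of set theory.

\begin{lemma}\label{internal-group}
Let $\K$ be a universal class containing a nontrivial group, and suppose that any two members of $\K$ embed in a third. There are an $\omega$-generated $\mathcal M_0\models\ZFL$ and a nontrivial countable group $\Gamma$ in the sense of $\mathcal M_0$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma^{\mathcal M_0}\in\K$.
\item Every $G\in\K$ embeds in $\Gamma^{\mathcal M_1}$ for some $\mathcal M_1\succ\mathcal M_0$.
\item If $\K$ is the class of torsion-free groups, then $\Gamma$ is torsion-free in the sense of $\mathcal M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ consist of the universal sentences true throughout $\K$ and the existential sentences true in some member of $\K$. Every finite $U_0\subseteq U$ has a model in $\K$. In $\ZFL$, let $\Gamma_e$ be the $<_L$-least group with universe included in $\omega$ that satisfies the $e$th recursively enumerable theory, if there is one.

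Given $U_0$, let $e$ be a natural index for $U_0$ together with the group axioms and, in case (c), the axioms of torsion-freeness. The consistency of this theory is a true $\Pi_1$ sentence. By $\Sigma_1$-soundness it holds in some model of $\ZFL$. In that model $\Gamma_e$ exists, satisfies $U_0$, and in case (c) is torsion-free. Compactness now gives $\mathcal M_0\models\ZFL$ and $e\in\omega^{\mathcal M_0}$ such that $\Gamma=\Gamma_e$ satisfies all of $U$, and (c) holds. Since $\Gamma$ is definable from $e$, we may take $\mathcal M_0$ to be $\omega$-generated. Part (a) follows from the universal sentences in $U$. Part (b) follows from the existential ones by compactness.
\end{proof}

\subsection{Rigid ground models}
As in \cite{Enayat}, $\PA^*$ is Peano arithmetic with full induction in a countable language. The \emph{Kunen expansion} of $\mathcal M\models\ZF$ is its arithmetic, expanded by all relations on $\omega^{\mathcal M}$ that are definable in $\mathcal M$ without parameters. It is a model of $\PA^*$. Two elements of a model of $\PA^*$ lie in the same \emph{gap} if each is bounded by a parameter-free definable function of the other.

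\begin{theorem}[{Enayat \cite[Theorems 3.14, 3.15 and 4.11]{Enayat}}]\label{enayat-tools}
Let $\mathcal M\models\ZFL$ be $\omega$-generated, with Kunen expansion $\mathcal X$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\Aut(\mathcal M)\cong\Aut(\mathcal X)$.
\item Every elementary extension of $\mathcal X$ is the Kunen expansion of an $\omega$-generated elementary extension of $\mathcal M$.
\item $\mathcal M$ has a rigid $\omega$-generated elementary extension.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Gaifman \cite{Gaifman}; see \cite[Section 3.3]{KS}}]\label{gaifman}
For every $\mathcal X\models\PA^*$ and every linear order $I$, there is an elementary end extension $\mathcal Y$ of $\mathcal X$, generated over $X$ by an increasing family $(c_i:i\in I)$, such that each gap of $Y\setminus X$ contains exactly one $c_i$. The group of automorphisms of $\mathcal Y$ fixing $X$ pointwise is isomorphic to $\Aut(I)$.
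\end{theorem}

\begin{lemma}\label{ground}
Every $\omega$-generated $\mathcal M_1\models\ZFL$ has a rigid elementary extension $\mathcal M$ such that:
\begin{enumerate}[label=(\alph*)]
\item $|M|=|\omega^{\mathcal M}|$, and this is a regular cardinal greater than $|M_1|$.
\item Every forcing notion of $\mathcal M$ has an $\mathcal M$-generic filter.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{enayat-tools} we may assume that $\mathcal M_1$ and its Kunen expansion $\mathcal X$ are rigid. Put $\theta=|M_1|^+$, and let $\mathcal Y$ be given by Theorem~\ref{gaifman} for the reverse order of $\theta$. Then $|Y|=\theta$, and $X$ is the set of elements with fewer than $\theta$ predecessors. Every automorphism of $\mathcal Y$ therefore preserves $X$, and is trivial because $\mathcal X$ and $\theta$ are rigid. Theorem~\ref{enayat-tools} gives a rigid $\omega$-generated $\mathcal M\succ\mathcal M_1$ with Kunen expansion $\mathcal Y$. It satisfies (a).

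Since $\mathcal Y$ has a last gap, $\omega^{\mathcal M}$ has countable cofinality. Every element of $M$ is a value of one of the countably many parameter-free definable functions on $\omega^{\mathcal M}$. Thus $M$ is the union of countably many $\mathcal M$-finite sets $Z_n$. By induction in $\mathcal M$, any condition has an extension lying below a member of each dense set in $Z_n$. Taking such extensions for $n=0,1,\ldots$ yields a generic filter.
\end{proof}

\section{Automorphisms that fix the ordinals}\label{sec:ordinals}

Transfinite induction in a model of $\ZF$ does not apply to assertions about an external automorphism. The following limited form of it is available, and underlies all our upper bounds.

\begin{lemma}\label{induction}
Let $\mathcal K\models\ZF$, and let $G$ be a finitely generated group of automorphisms of $\mathcal K$ fixing all ordinals.
\begin{enumerate}[label=(\alph*)]
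\item $G$ fixes every constructible set. If $G$ fixes $X$ and $Y$ pointwise, then it fixes $\mathcal P(X)$ and $X\times Y$ pointwise.
\item Let $c=(c_\alpha:\alpha<\lambda)$ be a sequence in $\mathcal K$. Suppose that, for each $\alpha$, if $G$ fixes $c_\beta$ for all $\beta<\alpha$, then $G$ fixes $c_\alpha$. Then $G$ fixes every $c_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from ordinal definability and Extensionality. For (b), let $g_1,\ldots,g_n$ generate $G$. Since $g_i(c_\alpha)=(g_ic)_\alpha$, the set of $\alpha$ such that $G$ moves $c_\alpha$ is definable in $\mathcal K$ from $c,g_1c,\ldots,g_nc$. It has no least element, so it is empty.
\end{proof}

\begin{proposition}\label{choice-bounds}
Let $\mathcal K\models\ZF$.
\begin{enumerate}[label=(\alph*)]
\item If $\mathcal K\models\mathsf{OP}$, then $\Aut(\mathcal K)$ is right-orderable.
\item If $\mathcal K\models\Sel_p$, then $\mathcal K$ has no automorphism of order $p$.\footnote{The connection between Choice and automorphisms of finite order is the subject of \cite{An2}, which we have not seen. We make no claim of priority for (b).}
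\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Theorem~\ref{burns-hale}, it suffices to show that a finitely generated $G\leq\Aut(\mathcal K)$ with no nontrivial right-orderable quotient is trivial. Such a group acts trivially on every linear order it preserves, and in particular on the ordinals. Fix an ordinal $\lambda$ and a linear order of $V_\lambda$ in $\mathcal K$, and for $\alpha\leq\lambda$ let $c_\alpha$ be the restriction of this order to $V_\alpha$. If $G$ fixes $c_\beta$, then it fixes $V_\beta$ pointwise. If this holds for all $\beta<\alpha$, then $G$ fixes $V_\alpha=\bigcup_{\beta<\alpha}\mathcal P(V_\beta)$ pointwise, and hence fixes $c_\alpha$. By Lemma~\ref{induction}, $G$ fixes $c_\lambda$, and so fixes $V_\lambda$ pointwise. As $\lambda$ was arbitrary, $G$ is trivial.

(b) Suppose $h^p=\operatorname{id}$. Then $h$ fixes all ordinals. Take a selection function for the $p$-element subsets of $V_\lambda$, and let $c_\alpha$ be its restriction to the subsets of $V_\alpha$. If $h$ fixes $c_\beta$, then $h$ has no orbit of size $p$ in $V_\beta$, since the subset selected from such an orbit would be invariant. Thus $h$ fixes $V_\beta$ pointwise, and we conclude as in (a).
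\end{proof}

The first half of the next proof is Friedman's argument, and the second is a Scott analysis over the ordinals.

\begin{proof}[Proof of Theorem D]
Under $\KWP_n$, every set $a$ is definable from a copy of the membership relation on $\operatorname{TC}(\{a\})$ whose field is included in some $\mathcal P^n(\alpha)$. By Lemma~\ref{induction}(a), an automorphism fixing all ordinals fixes this copy, and hence fixes $a$.

For the converse, let $t_0(\bar a)$ be an ordinal that canonically codes the atomic type of the tuple $\bar a$, together with the positions and values of its ordinal entries. Put $\bar a\sim_0\bar b$ if $t_0(\bar a)=t_0(\bar b)$, and
\[
\bar a\sim_{n+1}\bar b\iff
\forall c\,\exists d\,(\bar ac\sim_n\bar bd)\land
\forall d\,\exists c\,(\bar ac\sim_n\bar bd).
\]
These are definable equivalence relations, each refining its predecessor. Suppose that $\sim_n$ is equality on single sets. By Reflection, for arbitrarily large $\lambda$ this remains true for members of $V_\lambda$ when the displayed quantifiers are restricted to $V_\lambda$. Put $t_{k+1}(\bar a)=\{t_k(\bar ac):c\in V_\lambda\}$. Then $t_n$ injects $V_\lambda$ into some $\mathcal P^n(\alpha)$, so $\KWP_n$ holds.

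Since $\KWP_n$ implies $\KWP_{n+1}$, a theory $T$ proving none of these principles has a countable recursively saturated model in which they all fail. By recursive saturation, that model has elements $a\ne b$ with $a\sim_nb$ for all $n$, and the pairs of tuples related by every $\sim_n$ form a back-and-forth system. The resulting automorphism sends $a$ to $b$ and fixes all ordinals.
\end{proof}

\section{Monro towers meet Fra\"iss\'e limits}\label{sec:towers}

In this section we work in $\ZFL$ and fix a nontrivial countable group $\Gamma$.

\subsection{A lexicographic power}
Let $J$ be the ordinal $\omega_1\cdot\omega_1$, and let $H=\Gamma^J$. For distinct $a,b\in H$, let $\Delta(a,b)$ be the least $j$ with $a(j)\ne b(j)$, and put $\tau(a,b)=a(j)^{-1}b(j)$ for this $j$. An \emph{embedding} into $H$ is an injection preserving $\Delta$ and $\tau$. A point of a $\Gamma$-set is \emph{free} if its stabilizer is trivial.

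\begin{lemma}\label{lex}
There are an action of $\Gamma$ on $H$ preserving $\Delta$ and $\tau$, a set $H_0$ of fixed points, and pairwise disjoint invariant sets $H^k$ \textup{(}$k<\omega$\textup{)} with the following property. If $P\subseteq Q\subseteq H$ are countable, $f:P\to H$ is an embedding, and $k<\omega$, then:
\begin{enumerate}[label=(\alph*)]
\item $f$ extends to an embedding of $Q$ that sends $Q\setminus P$ to free points of $H^k$ in pairwise distinct orbits.
\item If $f[P]\subseteq H_0$, then $f$ extends to an embedding of $Q$ that sends $Q\setminus P$ into $H^k\cap H_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $j$ \emph{active} for $a$ if $a(l)\ne1$ for uncountably many $l<j$. Let $\gamma\in\Gamma$ act by multiplying the active coordinates on the left by $\gamma$. This does not change the set of active coordinates, so it is an action. It preserves $\Delta$ and $\tau$ because the activity of $j$ depends only on $a\res j$. Let $H_0$ consist of the functions that differ from $1$ at only countably many places. Let $a\in H^k$ if there is a limit ordinal $\lambda<J$ such that $a$ is constant above $\lambda+k$, takes a different value at $\lambda+k$, and either $a\in H_0$ or $\lambda$ is active for $a$. Both $\lambda$ and $k$ are determined by $a$ and are shared by its whole orbit.

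We first extend $f$ to a single new point $a$. If $b\in P$ agrees with $a$ below $l$, put
\[
a'(l)=f(b)(l)\,b(l)^{-1}a(l),
\]
and put $a'(l)=1$ if there is no such $b$. The choice of $b$ is irrelevant: if $c\in P$ also agrees with $a$ below $l$, then $f(b)(l)^{-1}f(c)(l)=b(l)^{-1}c(l)$. For each $b\in P$, the function $a'$ agrees with $f(b)$ below $\Delta(a,b)$, differs from it there, and satisfies $\tau(f(b),a')=\tau(b,a)$. So we may put $f(a)=a'$. If $f[P]\subseteq H_0$, then $a'\in H_0$. Iterating, we extend $f$ to $Q$.

Choose $j_0<J$ above all values of $\Delta$ on $Q$. We may alter the new images arbitrarily from $j_0$ onwards. Fix $\gamma\ne1$ and distinct limit ordinals $\lambda_a\in[j_0+\omega_1,J)$ for $a\in Q\setminus P$. For (a), let $f(a)$ take the value $\gamma$ on $[j_0,\lambda_a+k]$ and $1$ afterwards. For (b), let it take the value $\gamma$ at $\lambda_a+k$ and $1$ elsewhere on $[j_0,J)$.
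\end{proof}

\subsection{Towers}
We treat two types of tower together. Put $\kappa=\omega_1$ for type I and $\kappa=\omega$ for type II. A set or sequence is \emph{small} if its cardinality or length is less than $\kappa$.

\begin{definition}\label{def:tower}
A \emph{tower} is a set $P$ partitioned into possibly empty \emph{levels} $P_i$ ($i<\omega$), with the following structure.
\begin{enumerate}[label=(\alph*)]
\item Some pairs of points on consecutive levels are \emph{edges}, and each edge has a colour in $\omega\cup\{*\}$. Every point of positive level is joined by colour $*$ to exactly one point of the level below, its \emph{parent}. The \emph{trace} of a point $a$ on an adjacent level is the partial function sending $y$ to the colour of $\{a,y\}$, whenever this is an edge whose colour is a number.
\item For type I, each level $P_i$ with $i\geq1$ carries functions $\Delta,\tau$ with respect to which each of its countable subsets embeds in $H$.
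\item For type II, each level $P_i$ with $i\geq1$ carries a set $W_i$ of \emph{forbidden patterns}. These are functions into $\omega$ whose domains are finite subsets of $P_i$ with at least two elements. Writing $W(Y)$ for the set of forbidden patterns with domain $Y$, we require:
\begin{enumerate}[label=(W\arabic*)]
\item No forbidden pattern is properly included in another.
\item No forbidden pattern is included in a trace.
\item Each $W(Y)$ is finite, and its stabilizer in $\Sym(Y)$ embeds in $\Gamma$.
\end{enumerate}
\end{enumerate}
A \emph{subtower} is a subset closed under parents, with the induced structure. An \emph{embedding} is an isomorphism onto a subtower. It is \emph{over} $P$ if it is the identity on $P$.
\end{definition}

To give \emph{fresh patterns} to finitely many sets is to give each of them a single injective forbidden pattern, with pairwise disjoint ranges lying above all other numbers under consideration.

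Small towers $Q$ and $Q'$ that meet in a common subtower $P$ can be amalgamated on $Q\cup Q'$ without new edges. For type I, apply Lemma~\ref{lex} on each level with two different values of $k$. For type II, give fresh patterns to the subsets of positive levels that meet both $Q\setminus P$ and $Q'\setminus P$. Up to isomorphism there are $\kappa$ small towers, using the Continuum Hypothesis for type I. Countable towers of type I are closed under unions of countable chains, again by Lemma~\ref{lex}. The construction of Fra\"iss\'e and J\'onsson \cite[Section 7.1]{Hodges}, \cite{Jonsson} therefore yields a tower $\mathcal D$ of cardinality $\kappa$ such that:
\begin{enumerate}[label=(D\arabic*)]
\item Every isomorphism between small subtowers of $\mathcal D$ extends to an automorphism.
\item If $P$ is a subtower both of $\mathcal D$ and of a small tower $Q$, and $X\subseteq D$ is small, then there is an embedding $f:Q\to\mathcal D$ over $P$ with $f[Q\setminus P]\cap X=\varnothing$.
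\end{enumerate}
By (D2), every point of $\mathcal D$ is a parent. Also, the traces of distinct points on a given level are infinite and incomparable under inclusion.

\subsection{The model generated by a tower}\label{subsec:model}
If $X$ is a subset of a tower, a \emph{condition on $X$} is a small partial function from $X_0\times\kappa$ to $2$, where $X_0$ is the part of $X$ on level $0$. We write $fp$ for the image of a condition $p$ under a level-preserving injection $f$. Let $F$ be generic over $L$ for the forcing of all conditions on $D$. By density, in (D2) we can also require $fq\in F$ for a given condition $q$ on $Q\setminus P$.

For $a\in D_0$, let $x_a$ be the subset of $\kappa$ added at $a$. For $b\in D_{i+1}$, let $x_b$ be the partial function sending $x_a$ to $n$ whenever $a\in D_i$ and $\{a,b\}$ is an edge of colour $n<\omega$. The map $b\mapsto x_b$ is injective on each level, and different levels receive sets of different ranks. Let $\mathcal A$ be the image of $\mathcal D$ under this map. We regard it as a sequence $(\mathcal A_i:i<\omega)$, where $\mathcal A_i$ consists of the level $A_i$ together with its structure and its parent function.

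Let $S$ be the set of small sequences of points of $\mathcal A$ in $L[F]$. The forcing adds no small sequences of constructible sets, so these are the sequences $x_u=(x_{u(\nu)})_\nu$ for $u\in D^{<\kappa}\cap L$. Let $N$ be the least inner model of $\ZF$ containing $\mathcal A$ and $S$ as elements. Each element of $N$ is definable in $N$ from ordinals and finitely many members of $\operatorname{TC}(\{\mathcal A,S\})$, hence from ordinals, $\mathcal A$, and one member of $S$. In $N$, let $\Phi(\alpha,s)$ be the $\alpha$th set ordinal definable from $\mathcal A$ and $s$. Then
\begin{equation}\label{eq:generation}
N\models\forall y\,\exists\alpha\,\exists s\in S\ \ y=\Phi(\alpha,s).
\end{equation}
Formulas about $N$ are allowed parameters from $L\cup\{\mathcal A\}$, which we do not display.

\begin{lemma}\label{homogeneity}
Let $\bar u$ be a finite tuple of small sequences from a small subtower $P$ of $\mathcal D$.
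\begin{enumerate}[label=(\alph*)]
\item If $N\models\varphi(x_{\bar u})$, then this is forced by a condition $p\in F$ on $P$. In particular, the theory of $N$ does not depend on $F$.
\item If $p$ is as in (a) and $f:P\to\mathcal D$ is an embedding with $fp\in F$, then $N\models\varphi(x_{f\bar u})$. This applies whenever $f$ is the identity on $P_0$.
\item For type I, $N\models\DC$.
\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism $\sigma$ of $\mathcal D$ acts on the forcing, sends the canonical name of $x_b$ to that of $x_{\sigma b}$, and preserves the canonical name of $\mathcal A$. For (a), take $r\in F$ forcing the statement, and let $p$ be its restriction to $P$. If $q$ extends $p$, then (D1) and (D2) give an automorphism $\sigma$ that fixes $P$ pointwise and moves the other points mentioned by $r$ away from those mentioned by $q$. Then $\sigma r$ forces the statement and is compatible with $q$. Hence $p$ forces it. For (b), extend $f$ to an automorphism.

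For (c), let $(y_n)_{n<\omega}$ be a sequence in $L[F]$ of elements of $N$, and choose representations $y_n=\Phi(\alpha_n,s_n)$. The sequence of the $\alpha_n$ and the sequence of lengths of the $s_n$ are in $L$, and the concatenation of the $s_n$ is in $S$. Thus $N$ is closed under countable sequences in $L[F]$, and so satisfies $\DC$.
\end{proof}

\begin{remark}\label{upwards}
Suppose a model of $\ZF$ contains a tower $\mathcal A$ of the shape just described, for a constructible group $\Gamma$. Let $h$ be an automorphism fixing all ordinals. By Lemma~\ref{induction}(a), $h$ fixes $A_0$ pointwise. If it fixes $A_i$ pointwise, then it fixes $A_{i+1}$ pointwise and fixes $\mathcal A_{i+1}$. If the model satisfies the sentence in \eqref{eq:generation} and $h$ fixes every point of the tower, then $h$ is the identity.
\end{remark}

\subsection{Definability and choice for type II}
In this subsection the towers have type II, and in $L[F]$ we identify $\mathcal D$ with $\mathcal A$. A finite subtower \emph{supports} $y\in N$ if $y$ is ordinal definable in $N$ from $\mathcal A$ and the points of that subtower.

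\begin{lemma}\label{decoding}
There is a parameter-free formula that defines $(A_{i+1},W_{i+1})$ from $(A_i,W_i)$ in $N$, for every $i\geq1$.
\end{lemma}

\begin{proof}
Call $z\in N$ \emph{admissible} if it is an infinite partial function from $A_i$ to $\omega$ that includes no forbidden pattern. We claim that every admissible $z$ is included in a trace.

Suppose not, and let $U$ support $z$. Choose a finite $Y\subseteq\operatorname{dom}z$ with $|Y\setminus U|\geq2$ such that $z\res Y$ is not included in the trace of any point of $U$. Let $Q$ be the subtower generated by $U\cup Y$, and let $U'$ be its subtower $Q\setminus(Y\setminus U)$. A point of $Q\setminus U$ on a level adjacent to $i$ is the parent of a member of $Y$, so its trace does not include $z\res Y$ either. Form $Q'$ from $Q$ by replacing the forbidden patterns on every $Y'$ with $Y\subseteq Y'\subseteq Q_i$ by fresh ones, and then forbidding $z\res Y$ as well. This is a tower. Indeed, (W1) holds because $z$ is admissible, we have just checked (W2), and the new $W(Y)$ has trivial stabilizer.

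Let $f:Q'\to\mathcal D$ be an embedding over $U'$. For each $y\in Y$, the towers $Q$ and $Q'$ agree on $U'\cup\{y\}$, because this set does not include $Y$. Lemma~\ref{homogeneity}(b) gives $z(fy)=z(y)$. Thus $z\res f[Y]$ is forbidden, a contradiction.

It follows that the maximal admissible functions are exactly the traces on $A_i$. The traces of points $a\in A_{i-1}$ are the evaluation maps $b\mapsto b(a)$. The remaining ones are the members of $A_{i+1}$. This defines $A_{i+1}$.

If a finite partial function on $A_{i+1}$ includes no forbidden pattern, then it is included in the trace of a point of $A_i$. To see this, adjoin such a point with a new chain of ancestors, give fresh patterns to the new sets, and apply (D2). By (W1) and (W2), $W_{i+1}$ therefore consists of the minimal finite partial functions from $A_{i+1}$ to $\omega$ that are included in no such trace.
\end{proof}

The next argument resembles L\"auchli's construction of a model of $\ACfin$ \cite{Lauchli}.

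\begin{lemma}\label{finite-choice}
If $\Gamma$ is torsion-free, then $N\models\ACfin$. If $p$ is a prime and $\Gamma$ has no element of order $p$, then $N\models\Sel_p$.
\end{lemma}

\begin{proof}
We first show that if $U$ and $V$ support $y$, then so does $C=U\cap V$. Write $y=\Phi(\alpha,x_u)=\Phi(\beta,x_v)$, where $u$ and $v$ enumerate $U$ and $V$. Let $r\in F$ be a condition on $U\cup V$ forcing the second equality. Call an embedding $f:U\to\mathcal D$ over $C$ \emph{good} if it carries the restriction of $r$ to $U$ into $F$. The set of all $x_{fu}$ with $f$ good is definable in $N$ from $\mathcal A$, the points of $C$, and constructible parameters. So it suffices to show that $\Phi(\alpha,x_{fu})$ is the same for all good $f$.

For good $f_1,f_2$ put $X_l=f_l[U\setminus C]$. Call $f_1,f_2$ \emph{independent} if $X_1$ and $X_2$ are disjoint, no edge joins them, and no forbidden pattern on a subset of $C\cup X_1\cup X_2$ meeting both takes as a value a colour occurring in $U\cup V$. By amalgamation and (D2), any two good embeddings are both independent of a third. We may thus assume that $f_1,f_2$ are independent.

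Adjoin to $C\cup X_1\cup X_2$ a disjoint copy $X_3$ of $V\setminus C$, making $C\cup X_l\cup X_3$ a copy of $U\cup V$ via $f_l$ for $l=1,2$. Give fresh patterns to the sets meeting all of $X_1,X_2,X_3$. Conditions (W1) and (W3) are clear. A failure of (W2) would involve a point in one $X_l$ and a pattern whose domain meets just the other two. Independence excludes this, so we have a tower. Embed it in $\mathcal D$ over $C\cup X_1\cup X_2$ so that the copy of $r$ on $X_3$ is carried into $F$. Then $f_1$ and $f_2$ extend to embeddings of $U\cup V$ that agree on $V$ and carry $r$ into $F$. Lemma~\ref{homogeneity}(b) gives $\Phi(\alpha,x_{f_1u})=\Phi(\alpha,x_{f_2u})$. Hence every set in $N$ has a least support.

Now work in $N$. Given a nonempty finite set $X$, let $U$ be the union of the least supports of its members. For each level $Y=U_i$ with $i\geq1$, consider the bijections $|Y|\to Y$ that pull $W(Y)$ back to the $<_L$-least possible set. Their number is the order of the stabilizer of $W(Y)$. Enumerate $U_0$ lexicographically. Concatenation gives a nonempty set $O$ of enumerations of $U$, and by (W3) its size is a product of orders of finite subgroups of $\Gamma$. For $s\in O$ put $y_s=\Phi(\alpha,s)$, where $\alpha$ is least such that this value belongs to $X$. The function $s\mapsto y_s$ is uniformly definable from $\mathcal A$ and $X$.

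If $\Gamma$ is torsion-free, then $|O|=1$ and we have chosen a member of $X$. If $|X|=p$ and $\Gamma$ has no element of order $p$, then $p$ does not divide $|O|$. The members of $X$ with the largest number of preimages then form a nonempty proper subset.
\end{proof}

\section{From towers to models and back}\label{sec:realization}

Let $\mathcal M_0\models\ZFL$ be $\omega$-generated, and let $\Gamma$ be a nontrivial countable group in the sense of $\mathcal M_0$. Carry out Section~\ref{sec:towers} in $\mathcal M_0$, for either type. Let $T_\Gamma$ be the set of sentences that, according to $\mathcal M_0$, are forced to hold in $N$. By Lemma~\ref{homogeneity}, $T_\Gamma$ is a completion of $\ZF$, and for type I it contains $\DC$.

\begin{theorem}[Realization]\label{realization}
If $G\leq\Gamma^{\mathcal M_1}$ for some $\mathcal M_1\succ\mathcal M_0$, then $G\in\G(T_\Gamma)$.
\end{theorem}

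The proof occupies this section. Since $\mathcal M_0$ is $\omega$-generated and regards $\Gamma$ as countable, we may take $\mathcal M_1$ to be $\omega$-generated. Let $\mathcal M$ be given by Lemma~\ref{ground}, and put $\theta=|M|>|G|$. Fix an $\mathcal M$-generic filter $F$. The objects of Section~\ref{sec:towers} are henceforth those of $\mathcal M$ and $\mathcal M[F]$, so $N\models T_\Gamma$. We identify elements of $\mathcal M$ with their sets of members, and call such sets \emph{internal}. The word ``small'' is understood in $\mathcal M$, whereas ``finitely many'' is meant externally.

\subsection{An invariant external tower}
In $\mathcal M$, let $\Omega$ be the disjoint union of $D_0$, on level $0$, and a copy of $H$ on each positive level. Let $\Gamma$ act trivially on $D_0$, and as in Lemma~\ref{lex} on the other levels. The points of $D_0$ and of the copies of $H_0$ are called \emph{inert}. Partition $D_0$ into sets $D_0^k$ ($k<\omega$) of size $\kappa$, and let $\Omega^k$ be the union of $D_0^k$ and the copies of $H^k$. For type II we disregard $\Delta$ and $\tau$.

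\begin{proposition}\label{external}
There are a $G$-invariant set $B\subseteq\Omega$, a $G$-invariant ideal $\mathcal I$ of small internal sets with union $B$, and a $G$-invariant structure $\mathcal B$ on $B$, consisting of coloured edges and level structure of the given type, such that:
\begin{enumerate}[label=(B\arabic*)]
\item Every member of $\mathcal I$ is included in a \emph{cell}, that is, a member of $\mathcal I$ on which $\mathcal B$ induces a tower belonging to $\mathcal M$.
\item If a cell $P$ is a subtower of a small tower $Q\in M$, and $q$ is a condition on $Q\setminus P$, then there is an internal isomorphism $f$ over $P$ from $Q$ onto a cell, with $fq\in F$.
\item For nonstandard $i\leq j$, some cell contains an internal sequence $(s_l:i\leq l\leq j)$ of free points with $s_l\in B_l$.
\item Let $i$ be nonstandard, and let $h$ be a permutation of $B_i\cup B_{i+1}\cup B_{i+2}$ such that $h$ and $h^{-1}$ preserve levels, coloured edges and membership in $\mathcal I$. Then $h$ agrees on $B_i$ with an element of $G$.
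\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{block} with \emph{threshold} $m$, where $m\in\omega^{\mathcal M}$ is nonstandard, is a small internal set $R\subseteq\Omega$ whose points below level $m$ are inert, and whose other points are free and lie in pairwise distinct orbits. Thus
\begin{equation}\label{eq:block}
u,gu\in R\quad\Longrightarrow\quad gu=u,\text{ and }g=1\text{ unless $u$ is inert.}
\end{equation}
Enumerate $\omega^{\mathcal M}$ without repetition as $(k_\xi:\xi<\theta)$. We construct blocks $R_\xi\subseteq\Omega^{k_\xi}$ and sets $E_\xi$ of coloured edges. The sets $GR_\xi$ are then pairwise disjoint, and we say that the points of $GR_\xi$ have \emph{stage} $\xi$. Let $B$ be their union, and $B_{<\xi}$ the set of points of stage less than $\xi$. The ideal $\mathcal I$ consists of the internal sets covered by finitely many sets $gR_\xi$ with $g\in G$. The edges of $\mathcal B$ are the members of the sets $GE_\xi$. For type I, the level structure is inherited from $H$. For type II, it is defined at each stage in Step 2.

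\smallskip\noindent\emph{Step 1: points and edges.}
A \emph{task} is a quadruple $(P,Q,q,m)\in M$ in which $Q$ is a small tower, $P\subseteq\Omega$ is a subtower of $Q$, $q$ is a condition on $Q\setminus P$, and $m$ is a nonstandard natural number. Assign tasks to the successor ordinals below $\theta$ so that each occurs cofinally often. Partition the ordinals below $\theta$ of countable cofinality into stationary sets $Z_{a,a'}$, indexed by the ordered pairs of distinct points of $\Omega$ on a common nonstandard level.

Call $\xi$ an \emph{extension stage} if it is assigned a task $(P,Q,q,m)$ such that $P\subseteq B_{<\xi}$ is a cell with the structure it has in $Q$, and the points of $P$ on levels at most $m$ are inert. Choose an internal level-preserving injection $f:Q\to\Omega$ over $P$ such that $R_\xi=f[Q\setminus P]$ is a block in $\Omega^{k_\xi}$ with threshold $m$ and $fq\in F$. For type I we also require that $f$ preserve $\Delta$ and $\tau$. Such an $f$ exists by Lemma~\ref{lex} on the positive levels and by genericity on level $0$. Identify $Q$ with its image, and let $E_\xi$ consist of the edges of $Q$ that meet $R_\xi$. If $P=\varnothing$ and $Q$ has at most one point on each level, call the points of $R_\xi$ \emph{solitary}.

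Call $\delta\in Z_{a,a'}$ a \emph{ladder stage} if $a,a'\in B_{<\delta}$ and there are solitary points $y_n$ ($n<\omega$) on level $i+2$ whose stages increase strictly to $\delta$, where $i$ is the level of $a$. Fix such a sequence. Put $R_\delta=\{b_\delta\}$ for a free point $b_\delta\in\Omega^{k_\delta}$ on level $i+1$. Let $E_\delta$ join $b_\delta$ to $a$ by colour $*$, and to $a'$ and every $y_n$ by colour $0$.

At all other stages $R_\xi=E_\xi=\varnothing$.

Every edge in $E_\xi$ either has a free end in $R_\xi$ or has two inert ends. Indeed, at an extension stage an inert end in $R_\xi$ lies below level $m$, so the other end lies on a level at most $m$. By \eqref{eq:block},
\begin{equation}\label{eq:edges}
\epsilon\in E_\xi\ \text{ and }\ g\epsilon\subseteq R_\xi\cup B_{<\xi}
\quad\Longrightarrow\quad g\epsilon=\epsilon.
\end{equation}
Hence colours are well defined, and at an extension stage translation adds no edge within $Q$. No stage adds an edge between earlier points. At an extension stage we also have, for a subset $Y$ of a level of $Q$,
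\begin{equation}\label{eq:sets}
u\in Y\cap R_\xi\ \text{ and }\ gu\in R_\xi
\quad\Longrightarrow\quad g\text{ fixes $Y$ pointwise},
\end{equation}
because either $g=1$ or $Y$ lies below level $m$. Every point receives exactly one parent: inert points of a block have inert parents, and no point receives a parent after its own stage.

\smallskip\noindent\emph{Step 2: forbidden patterns, for type II only.}
At an extension stage let $n_\xi\in\omega^{\mathcal M}$ bound the numerical colours and the values of the forbidden patterns of $Q$. At other stages let $n_\xi=0$. Working in $\mathcal M$, fix pairwise disjoint sets $I_{n,r}$, each consisting of $r$ numbers greater than $n$. Still in $\mathcal M$, choose for each $n$ and each finite subset $Y$ of a level of $\Omega$ an orbit $W^n(Y)$ of bijections $Y\to I_{n,|Y|}$ under the setwise stabilizer $\Gamma_Y$. By choosing on orbit representatives we make $Y\mapsto W^n(Y)$ equivariant under $\Gamma$.

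Let $Y\in\mathcal I$ be a subset of a positive level with at least two elements, and let $\xi$ be the largest stage of its points. If $\xi$ is an extension stage and $Y=gY'$ with $g\in G$ and $Y'\subseteq Q$, let $W(Y)$ be the translate by $g$ of the set $W(Y')$ of $Q$, and call $Y$ \emph{copied}. This is unambiguous by \eqref{eq:sets}. Otherwise put $W(Y)=W^n(Y)$, where $n$ is the largest $n_\eta$ such that $Y$ has a point of stage $\eta$. These definitions are $G$-invariant.

Condition (W3) is inherited by copied sets. For any other $Y$, the stabilizer of $W(Y)$ is the image of $\Gamma_Y$ in $\Sym(Y)$. This is trivial if all points of $Y$ are inert, and is isomorphic to $\Gamma_Y$ if $Y$ has a free point.

For (W1), let $Y'\subsetneq Y$. If $Y$ is copied, the condition is inherited from $Q$. If not, the patterns on $Y$ and on $Y'$ have disjoint ranges. This follows from the choice of $n$ when $Y'$ is copied, and from the disjointness of the sets $I_{n,r}$ when it is not.

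For (W2), suppose that the trace of $b$ includes a member of $W(Y)$. Let $\xi$ be the largest stage in $Y\cup\{b\}$. If $Y\subseteq B_{<\xi}$, translate so that $b\in R_\xi$. By \eqref{eq:edges} the edges from $b$ to $Y$ belong to $E_\xi$. At an extension stage this violates (W2) in $Q$. At a ladder stage $Y$ consists of at least two of the solitary points $y_n$. It is then not copied, and its patterns do not take the value $0$, a contradiction.

Suppose instead that $Y$ has a point $u$ of stage $\xi$. The edge $\{b,u\}$ has colour at most $n_\xi$, so $Y$ is copied. Translate so that $Y\subseteq Q$, and choose $g\in G$ with $\{gb,gu\}\in E_\xi$. By \eqref{eq:sets}, $g$ fixes $Y$ pointwise. Thus $gb$ and $Y$ violate (W2) in $Q$.

\smallskip\noindent\emph{Step 3: verification of \textup{(B1)--(B3)}.}
By induction on $\xi$, each $gR_\xi$ is included in a member of $\mathcal I$ closed under parents. For (B1) it remains to see that the structure induced on any $X\in\mathcal I$ is internal. Only finitely many stages $\xi$ occur in $X$. For each of them, \eqref{eq:block} shows that there are only finitely many $g\in G$ such that $X$ contains a free point of $gR_\xi$. An edge of $GE_\xi$ within $X$ belongs to $gE_\xi$ for one of these $g$ or for $g=1$. Likewise, a copied subset of $X$ with largest stage $\xi$ is included in one of the corresponding sets $gQ$. Each $g$ acts internally. At an extension stage $E_\xi$ and $Q$ are internal, and at a ladder stage only finitely many edges of $gE_\xi$ lie within $X$. So the structure on $X$ is definable in $\mathcal M$ from finitely many parameters.

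For (B2), choose a nonstandard $m$ below the thresholds of the finitely many blocks whose translates cover $P$. The task $(P,Q,q,m)$ is carried out at some extension stage, and by \eqref{eq:edges} and Step 2 the image of $Q$ has the required structure. For (B3), use a task with $P=\varnothing$ and $m=i$ in which $Q$ consists of a point of level $j$ and its ancestors. Such tasks also supply solitary points on every level at cofinally many stages.

\smallskip\noindent\emph{Step 4: verification of \textup{(B4)}.}
Put $X=B_i\cup B_{i+1}\cup B_{i+2}$. Each $X\cap B_{<\xi}$ is a union of fewer than $\theta$ members of $\mathcal I$. Since $\theta$ is regular, the ordinals $\xi$ with $h[X\cap B_{<\xi}]=X\cap B_{<\xi}$ form a closed unbounded set $C$. Given distinct $a,a'\in B_i$, stationarity provides a ladder stage $\delta\in Z_{a,a'}$ that is a limit point of $C$.

The point $hb_\delta$ has stage at least $\delta$, and its neighbours $hy_n$ lie in $B_{<\delta}$ and have stages cofinal in $\delta$. On the other hand, by \eqref{eq:edges}, the neighbours in $B_{<\delta}$ of a point of stage $\xi>\delta$ have only finitely many stages. At an extension stage they lie in one translate of $P$, and at a ladder stage only finitely many terms of the ladder precede $\delta$. Consequently $hb_\delta=gb_\delta$ for some $g\in G$.

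The only neighbours of $gb_\delta$ in $B_i\cap B_{<\delta}$ are $ga$, by colour $*$, and $ga'$, by colour $0$. Hence $ha=ga$ and $ha'=ga'$. By (B3) we can take $a$ to be free, and then $g$ does not depend on $a'$.
\end{proof}

\subsection{Reconstruction}
A \emph{chart} of a cell $P$ is an internal embedding $e:P\to\mathcal D$ that is the identity on $P_0\subseteq D_0$. Charts exist by (D2). Add to the language of set theory constants for $\mathcal A$ and for the elements of $\mathcal M$, and a constant $c_s$ for each internal small sequence $s$ with range in $\mathcal I$. Define a theory $\Sigma$ by
\[
\varphi(c_{\bar s})\in\Sigma\quad\Longleftrightarrow\quad N\models\varphi(x_{e\bar s}),
\]
where $e$ is a chart of a cell including the ranges of $\bar s$. Any two cells are included in a third, and by Lemma~\ref{homogeneity}(b) two charts of one cell give the same truth value. Thus $\Sigma$ is well defined, complete and consistent, and it includes $T_\Gamma$.

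\begin{lemma}\label{reconstruction}
There is a model $\mathcal N^*\models\Sigma$ in which the members of $S$ are exactly the elements $c_s$, and whose constructible universe is $\mathcal M$.
\end{lemma}

\begin{proof}
We claim that if $\Sigma$ contains $\exists y\in S\,\varphi(y,c_{\bar s})$, then it contains $\varphi(c_t,c_{\bar s})$ for some $t$. Let $e$ be a chart of a cell $P$ including the ranges of $\bar s$, and choose $u$ with $N\models\varphi(x_u,x_{e\bar s})$. Let $Q$ be a small subtower of $\mathcal D$ including $e[P]$ and the range of $u$, and let $p\in F$ be a condition on $Q$ forcing this statement. By (B2) there is an internal isomorphism $f$ from $Q$ onto a cell with $fe=\operatorname{id}_P$ and $fp\in F$; here we use that $f$ is the identity on $P_0$. If $e'$ is a chart of $f[Q]$, then $e'fp=fp\in F$. Lemma~\ref{homogeneity}(b) gives $N\models\varphi(x_{e'fu},x_{e'\bar s})$, so $t=fu$ is as claimed.

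By \eqref{eq:generation}, whenever $\Sigma$ contains $\exists y\,\psi(y)$, it contains $\exists y\in S\,\psi(\Phi(\alpha,y))$ for some ordinal $\alpha$ of $\mathcal M$. By the claim and the Tarski--Vaught test, the elements $\Phi(\alpha,c_s)$ with $\alpha\in\operatorname{Ord}^{\mathcal M}$ form an elementary submodel $\mathcal N^*$ of any model of $\Sigma$. The claim, applied to $y=\Phi(\alpha,c_s)$, shows that every member of $S$ in $\mathcal N^*$ is some $c_t$. Finally, if $\Phi(\alpha,c_s)$ is constructible, then $\Phi(\alpha,x_{es})$ is an element $a$ of $\mathcal M$, and $\Sigma$ contains $\Phi(\alpha,c_s)=a$.
\end{proof}

Identify $b\in B$ with the sole term of $c_{\langle b\rangle}$. By Lemma~\ref{reconstruction} and the definition of $\Sigma$, this identifies $\mathcal B$ with the tower $\mathcal A$ of $\mathcal N^*$, and $\mathcal I$ with the collection of ranges of members of $S$.

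\begin{proof}[Proof of Theorem~\ref{realization}]
If $e$ is a chart of $gP$, then $eg$ is a chart of $P$. Hence the substitution $c_s\mapsto c_{gs}$ preserves $\Sigma$, and
\[
g\bigl(\Phi(\alpha,c_s)\bigr)=\Phi(\alpha,c_{gs})
\]
defines an action of $G$ on $\mathcal N^*$ by automorphisms fixing $\mathcal A$. It extends the action on $B$, and so is faithful by (B3).

Let $h\in\Aut(\mathcal N^*)$. Since $\mathcal M$ is rigid and is the constructible universe of $\mathcal N^*$, $h$ fixes all ordinals. We first show that $h$ fixes every $\mathcal A_i$. For standard $i$ this follows from Remark~\ref{upwards}. Suppose $i$ is nonstandard and $h$ fixes $\mathcal A_j$ for all $j<i$. Then $h$ and $h^{-1}$ preserve the levels $i-3,i-2,i-1$ and the coloured edges between them, and carry small sequences of points on these levels to such sequences. By (B4) there is $g\in G$ such that $g^{-1}h$ fixes $A_{i-3}$ pointwise. By Remark~\ref{upwards}, $g^{-1}h$ fixes $\mathcal A_i$, and therefore so does $h$. Lemma~\ref{induction}(b) now shows that $h$ fixes every $\mathcal A_i$.

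By (B3) and (B4), for each nonstandard $i$ there is a unique $g_i\in G$ that agrees with $h$ on $A_i$. Remark~\ref{upwards} gives $g_{i+1}=g_i$. To compare levels $i<j$ that are infinitely far apart, take $(s_l:i\leq l\leq j)$ from (B3). This sequence is an element of $\mathcal N^*$. As $s_l$ is free, $g_i^{-1}h$ fixes $s_l$ exactly when $g_l=g_i$. Lemma~\ref{induction}(b), applied to this sequence and to $g_i^{-1}h$, gives $g_j=g_i$. Thus a single $g\in G$ agrees with $h$ on the whole tower, and $h=g$ by Remark~\ref{upwards}. Hence $\Aut(\mathcal N^*)\cong G$.
\end{proof}

\section{Computation of the spectra}\label{sec:spectra}

It remains to bound the automorphism groups of arbitrary models of $T_\Gamma$. The tower is not named in the language, so we cannot assume that automorphisms preserve it.

\begin{proposition}\label{upper}
Let $\mathcal K\models T_\Gamma$, and let $\chi$ be a sentence true in the group $\Gamma^{\mathcal M_0}$.
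\begin{enumerate}[label=(\alph*)]
\item For type I, every nontrivial finitely generated $G\leq\Aut(\mathcal K)$ fixing all ordinals has a nontrivial homomorphism into a group satisfying $\chi$.
\item For type II, every finite $G\leq\Aut(\mathcal K)$ embeds in a group satisfying $\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
A single sentence of $T_\Gamma$ asserts that there are a constructible group $\Gamma$ satisfying $\chi$ and a tower $\mathcal A$ for $\Gamma$ with the finitely many first-order properties from Section~\ref{sec:towers} that are used below, including \eqref{eq:generation}. Fix such objects in $\mathcal K$.

(a) Suppose that $G$ fixes $\mathcal A_i$, where $i\geq1$, and moves some $a\in A_i$. With the convention $\Delta(b,b)=\infty$, we have $\Delta(b,d)\geq\min(\Delta(b,c),\Delta(c,d))$. Let $j$ be the least value of $\Delta(a,ga)$ as $g$ ranges over a finite symmetric generating set. Then $\Delta\geq j$ on the orbit of $a$. On this orbit put $\tau_j(b,c)=\tau(b,c)$ if $\Delta(b,c)=j$, and $\tau_j(b,c)=1$ otherwise. Since any three points embed in $H$, we have $\tau_j(b,d)=\tau_j(b,c)\tau_j(c,d)$. As $G$ fixes the values of $\Delta$ and $\tau$,
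\[
\tau_j(a,gg'a)=\tau_j(a,ga)\,\tau_j(ga,gg'a)=\tau_j(a,ga)\,\tau_j(a,g'a).
\]
Thus $g\mapsto\tau_j(a,ga)$ is a homomorphism into $\Gamma^{\mathcal K}$, and it is nontrivial by the choice of $j$.

If there were no nontrivial homomorphism $G\to\Gamma^{\mathcal K}$, then whenever $G$ fixed $\mathcal A_i$ it would fix $A_i$ pointwise, and so would fix $\mathcal A_{i+1}$. By Lemma~\ref{induction}(b) and Remark~\ref{upwards}, $G$ would be trivial.

(b) Being finite, $G$ fixes all ordinals. It fixes $(A_1,W_1)$ by Remark~\ref{upwards}, and hence every $(A_i,W_i)$ by Lemmas~\ref{decoding} and~\ref{induction}(b).

We claim that if $g\in G$ fixes $A_j$ pointwise, then it fixes all lower levels pointwise. For $l\leq j$, let $c_l:A_j\to A_{j-l}$ be the $l$-fold parent function, which is surjective. Certainly $g$ fixes $c_0$. If $g$ fixes $c_l$, then it fixes $A_{j-l}$ pointwise. When $l<j$, distinct points of $A_{j-l-1}$ have distinct traces on $A_{j-l}$, so $g$ fixes $A_{j-l-1}$ pointwise, and hence fixes $c_{l+1}$. The claim follows from Lemma~\ref{induction}(b).

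Each nonidentity element of $G$ moves a point of the tower. By the claim, $G$ acts faithfully on some level $A_j$, and therefore on an externally finite invariant set $Y\subseteq A_j$. This action preserves $W(Y)$. By (W3), $G$ embeds in $\Gamma^{\mathcal K}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Clearly (3) implies (2). Assume (2). An ultraproduct of automorphism groups embeds in the automorphism group of the ultraproduct of the models; compare Rabin \cite{Rabin}. By the Ehrenfeucht--Mostowski theorem, every right-orderable group embeds in a member of $\G(T)$. So (1) follows from Lemma~\ref{closure}.

Assume (1). By Lemma~\ref{closure}(a), $\K$ is universal and closed under finite direct products. Take $\mathcal M_0$ and $\Gamma$ from Lemma~\ref{internal-group}, and let $T=T_\Gamma$ be of type I. This is a completion of $\ZF+\DC$, and $\K\subseteq\G(T)$ by Theorem~\ref{realization}.

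Conversely, let $\mathcal K\models T$, and let $G\leq\Aut(\mathcal K)$ be nontrivial and generated by $g_1,\ldots,g_n$. If $G$ moves an ordinal, it has a nontrivial quotient in $\Grpr\subseteq\K$. Otherwise consider the universal axioms of $\K$, the relations satisfied by $g_1,\ldots,g_n$, and the sentence $\bigvee_i g_i\ne1$. By Proposition~\ref{upper}(a), these are finitely satisfiable. By compactness, $G$ has a nontrivial homomorphism into a member of $\K$. Hence $\Aut(\mathcal K)\in\overline\K=\K$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\K$ be the class of groups whose finite subgroups belong to $\mathsf F$. It is axiomatized by the universal sentences ``$E$ does not embed'', for the finite groups $E\notin\mathsf F$. It contains $\mathbb Z$. It is closed under free products, since a finite subgroup of a free product is conjugate into a factor. Take $\mathcal M_0$ and $\Gamma$ from Lemma~\ref{internal-group}, and let $T=T_\Gamma$ be of type II. Theorem~\ref{realization} gives $\K\subseteq\G(T)$. Proposition~\ref{upper}(b), applied to each axiom of $\K$, gives the reverse inclusion.
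\end{proof}

\begin{proof}[Proof of Theorem C]
Part (1) is the case $\K=\Grp$ of Theorem A. In (2) and (3) the upper bounds follow from Proposition~\ref{choice-bounds}(b), since $\ACfin$ implies every $\Sel_p$. For the lower bounds, apply Lemma~\ref{internal-group} to the class in question and take $T_\Gamma$ of type II. This theory contains the required choice principles by Lemma~\ref{finite-choice}, and its spectrum includes the class by Theorem~\ref{realization}. Finally, Choice implies $\mathsf{BPI}$, which implies $\mathsf{OP}$ \cite[Section 2.3]{Jech}. Theorem~\ref{known} and Proposition~\ref{choice-bounds}(a) therefore give
\[
\Grpr=\G(\ZFC)\subseteq\G(\ZF+\mathsf{BPI})\subseteq\G(\ZF+\mathsf{OP})\subseteq\Grpr.\qedhere
\]
\end{proof}

\section{Questions}\label{sec:questions}

Theorem A describes the spectra that are Burns--Hale classes, and Theorem B shows that there are others. We do not have a description of all of them. Every spectrum computed here is closed under subgroups.

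\medskip
\textbf{Question 1.} Which universal classes are spectra of completions of $\ZF$? Is there a completion whose spectrum is not closed under subgroups?

\medskip
Theorem C covers choice for pairs and for triples. For a prime $p\geq5$, the proof of Lemma~\ref{finite-choice} selects a proper subset of each $p$-element set, but not necessarily a single element.

\medskip
\textbf{Question 2.} What is the spectrum of $\ZF$ together with choice for families of $n$-element sets, for general $n$?

\medskip
Our realization theorem places the prescribed group inside a group of a model of $\ZF$. For this we needed true consistency statements to be irrefutable in $\ZF$.

\medskip
\textbf{Question 3.} Does Theorem A follow from the consistency of $\ZF$ alone?

\end{document}
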